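\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{section}{part}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\IN}{\mathsf{in}}
\newcommand{\FL}{\mathcal F\ell}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Af}{\mathbb A}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title[Beyond antidiagonal term orders]{Gr\"obner geometry of Schubert polynomials beyond antidiagonal term orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Miller proved that the minors defining a Schubert determinantal ideal $I_w$ are a Gr\"obner basis for antidiagonal term orders. We weaken this hypothesis for all $w$ at once. A term order is \emph{peelable} if rows and columns can be deleted one at a time, each dictating the initial terms of the remaining minors that meet it. We prove that:
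\begin{itemize}
\item for a peelable order on the infinite generic matrix, the minors are a Gr\"obner basis of every $I_w$ if and only if no $3\times3$ minor has its northwest entry in its initial term;
\item as the order ranges over all those with this Gr\"obner basis property, peelable or not, exactly $2^{s-1}$ terms of an $s\times s$ determinant occur as its initial term;
\item for every peelable order, chains of partial permutations count the components of $\IN(I_w)$ with multiplicity; and
\item for general term orders, these components depend on the characteristic.
\end{itemize}
\end{abstract}

\maketitle

\part*{Introduction}

A matrix Schubert variety $X_w$ is defined by upper bounds on the ranks of northwest submatrices. The central theorem of Knutson and Miller \cite[Theorem~B]{KM} concerns term orders that select the antidiagonal term of every minor. For these orders, the minors expressing the rank bounds are a Gr\"obner basis of the ideal $I_w$. The initial ideal is squarefree and Cohen--Macaulay, and its components are the reduced pipe dreams for~$w$.

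Work on other term orders has either restricted $w$ or given up the Gr\"obner basis. For diagonal orders, the minors are a Gr\"obner basis exactly when $w$ is vexillary \cite{KMY}, and modified generators handle a larger class of permutations \cite{HPW,Kl}. Huang and Larson found universal Gr\"obner bases for another class \cite{HL}. For arbitrary $w$, Klein and Weigandt showed that bumpless pipe dreams count the components for certain diagonal orders, but these limits need not be reduced \cite{KW}. Knutson and Zinn-Justin \cite{KZ} related the hybrid pipe dreams of \cite{KU} to degenerations of lower-upper varieties. As far as we know, antidiagonal orders have remained the only ones for which the minors were known to be a Gr\"obner basis of every~$I_w$.

Our main result, Theorem~\ref{t:gb}, supplies exponentially many other families of such orders. For instance, cut the list of rows into intervals, move the last row of each interval to the front of that interval, and use an order that is antidiagonal for the rearranged matrix. Moves on rows can also be mixed with moves on columns. The theorem is sharp in two senses. It gives a necessary and sufficient condition within the class of \textbf{peelable} orders. It also determines, among all term orders, how far an initial term can stray from the antidiagonal if the minors are to remain Gr\"obner bases. We do not classify the nonpeelable orders with this property, and we prove that the new initial complexes are Cohen--Macaulay without proving them shellable.

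The proof rests on Theorem~\ref{t:cycle}, which expands a Gr\"obner degeneration along one row or column. Iterating it computes the components for any peelable order, with rows and columns removed in any sequence. Theorem~\ref{t:field} shows that no rule independent of the field can do this for all term orders.

Several ideas come from elsewhere. Expansions of Schubert polynomials in one variable by Pieri's rule go back to Bergeron and Sottile \cite{BS}. Yu \cite{Yu} gave a Bruhat chain formula for each ordering of the variables; see also \cite{Sa} for double polynomials. Our geometric argument adapts Brion's degeneration of the diagonal of a Schubert variety \cite{Br}. Theorem~\ref{t:field} adapts the use of matroids by Develin, Santos, and Sturmfels \cite{DSS} to show that Kapranov rank depends on the field.

\subsection*{Example}
The ideal $I_{1432}$ is generated by the five $2\times2$ minors of a $3\times3$ matrix that avoid $z_{33}$. Take the lexicographic order that reads rows $3,1,2$ in turn, each from east to west. It is neither diagonal nor antidiagonal. Still, the five minors are a Gr\"obner basis, with initial ideal
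$$\langle z_{12}z_{21},\ z_{13}z_{21},\ z_{13}z_{22},\ z_{11}z_{32},\ z_{21}z_{32}\rangle .$$
Its minimal primes are generated by the variables with indices
$$\{11,13,21\},\quad\{12,13,32\},\quad\{11,21,22\},\quad\{13,21,32\},\quad\{21,22,32\}.$$
None of these sets is a reduced pipe dream for $1432$, but their row indices give the Schubert polynomial $x_1^2x_2+x_1^2x_3+x_1x_2^2+x_1x_2x_3+x_2^2x_3$.

\subsection*{Organization}
Part~\ref{part:thm} states the three theorems and proves Theorem~\ref{t:field}, which is independent of the others. Part~\ref{part:app} draws consequences. Part~\ref{part:proof} proves Theorems~\ref{t:gb} and~\ref{t:cycle}.

\subsection*{Conventions}
The field $\kk$ has arbitrary characteristic. Initial ideals commute with field extension, so we take $\kk$ algebraically closed. Vectors are row vectors, $[n]=\{1,\dots,n\}$, and a \textbf{line} of a matrix is a row or a column. For a set $P$ of coordinates, $L_P$ is the subspace on which all other coordinates vanish.

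\part{The Gr\"obner geometry theorems}\label{part:thm}

\section{Matrix Schubert varieties}\label{sec:msv}

Let $Z=(z_{ij})$ be the generic $m\times n$ matrix. A \textbf{partial permutation} $w$ is an $m\times n$ matrix of $0$'s and $1$'s with at most one $1$ in each line. For $0\le i\le m$ and $0\le j\le n$, let $r_w(i,j)$ be the rank of its northwest $i\times j$ submatrix. The \textbf{defining minors} of $w$ are the minors of size $r_w(i,j)+1$ in the northwest $i\times j$ submatrix of $Z$, for all $i,j$. They generate the ideal $I_w$, whose zero set is $X_w$.

We use the following facts from \cite{F92} and \cite[Chapters~15--16]{MS}. The ideal $I_w$ is prime and Cohen--Macaulay; write $\ell(w)$ for its codimension. The $X_w$ are exactly the irreducible closed sets stable under invertible lower triangular matrices on the left and upper triangular matrices on the right. Finally, $w$ is the northwest corner of a permutation $\tilde w\in S_{m+n}$, with $1$'s at $(i,\tilde w(i))$, such that $\tilde w(m+1)<\dots<\tilde w(m+n)$ and $X_{\tilde w}$ is the product of $X_w$ with the affine space of the added entries.

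Given a term order, let $\IN X_w$ be the scheme defined by $\IN(I_w)$. It has pure codimension $\ell(w)$. Its cycle $[\IN X_w]$ is the sum of its components with their multiplicities. A set $P$ of cells is a \textbf{face} for $w$ if $L_P\subseteq\IN X_w$.

\begin{defn}
A term order is \textbf{good} if, for every partial permutation $w$, the defining minors are a Gr\"obner basis of~$I_w$.
\end{defn}

An order on the infinite matrix $(z_{ij})_{i,j\ge1}$ is said to have a property if all its finite northwest restrictions do. Such an order is good exactly when the defining minors are a Gr\"obner basis for all permutations of all sizes.

\section{Peelable term orders}

\begin{defn}
A row is \textbf{dominant} if every $2\times2$ minor using that row has the eastern of its two entries from that row in its initial term. Dominant columns are defined in the same way, using the southern entry. A sequence $\lambda$ of lines \textbf{peels} the order if each line is dominant after its predecessors are deleted, and the sequence stops when no cell remains. The order is then \textbf{peelable}.
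\end{defn}

A subproduct of the initial term of a minor is the initial term of the corresponding subminor. Hence, if row $k$ is dominant and a minor uses row $k$ and has last column $c$, then
\begin{equation}\label{eq:laplace}
\IN(\text{minor})=z_{kc}\cdot\IN(\text{minor complementary to }z_{kc}).
\end{equation}
Also, the restriction of a peelable order to any submatrix is peelable.

Antidiagonal orders are those peeled by rows $1,\dots,m$, and diagonal orders are those peeled by rows $m,\dots,1$. Every sequence of lines that exhausts the matrix peels some order: read the lines lexicographically in that sequence, rows from the east and columns from the south.

\begin{defn}
A term order is \textbf{nearly antidiagonal} if no $3\times3$ minor has its northwest entry in its initial term.

A \textbf{block order} is defined recursively. Either the matrix is empty, or for some $k\ge1$ the rows $k,1,2,\dots,k-1$ can be deleted in this sequence, each dominant at its turn, leaving a block order; or the same holds for columns.
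\end{defn}

\begin{theorem}\label{t:gb}\leavevmode
\begin{enumerate}
\item Every block order is good, and every good order is nearly antidiagonal.
\item Fix a peelable, nearly antidiagonal order on the $n\times n$ matrix. For every $w\in S_n$, the defining minors are a Gr\"obner basis of $I_w$, and $\IN(I_w)$ is the Stanley--Reisner ideal of a Cohen--Macaulay complex.
\item A peelable order on the infinite matrix is good if and only if it is nearly antidiagonal, if and only if it is a block order.
\end{enumerate}
\end{theorem}

Antidiagonal orders are the block orders with $k=1$ at every stage. The facets of the complex in~(2) are described next.

\section{Chains of partial permutations}

\begin{defn}\label{d:step}
Let $w$ and $v$ be partial permutations of sizes $m\times n$ and $(m-1)\times n$, and let $S\subseteq[n]$. The pair $(S,v)$ is \textbf{admissible} for $w$ along row $k$ if
\begin{align*}
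r_v(i,j)&\le r_w(i,j)&&\text{for $i<k$ and all $j$,}\\
r_v(i-1,j)&\le r_w(i,j)&&\text{for $i\ge k$ and all $j$,}\\
r_v(i-1,j-1)&<r_w(i,j)&&\text{for $i\ge k$ and $j\in S$.}
\end{align*}
It is a \textbf{step} if also $\ell(w)=\ell(v)+n-|S|$. We regard $S$ as a set of cells in row $k$, and $v$ as occupying the other rows. Steps along columns are defined by transposing.

For a sequence of lines $\lambda=(\lambda_1,\dots,\lambda_s)$, a \textbf{$\lambda$-chain} for $w=w_0$ is a sequence $(S_1,w_1),\dots,(S_s,w_s)$ in which $(S_a,w_a)$ is a step for $w_{a-1}$ along $\lambda_a$. Its \textbf{support} is $S_1\cup\dots\cup S_s$, viewed in the original grid.
\end{defn}

\begin{theorem}\label{t:cycle}
For any term order in which row $k$ is dominant,
$$[\IN X_w]=\sum_{(S,v)}[L_S]\times[\IN X_v],$$
summed over the steps for $w$ along row $k$. The same holds for a dominant column. Consequently, if $\lambda$ peels the order, the multiplicity of $L_P$ in $[\IN X_w]$ is the number of $\lambda$-chains for $w$ with support~$P$.
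\end{theorem}

The first statement assumes nothing about the order on the other rows. In Theorem~\ref{t:gb}(2) all multiplicities are $1$, so taking supports is a bijection from $\lambda$-chains to facets.

\begin{example}
Let $w$ be the $3\times3$ corner of $2143$, so $I_w=\langle z_{11},\det Z\rangle$. There are three steps along row $2$. One has $S=\{1,2\}$ and $I_v=\langle z_{11}\rangle$. The others have $S=\{1,2,3\}$, with $I_v=\langle z_{11},z_{12}\rangle$ or $\langle z_{11},z_{31}\rangle$. They give the three components of $\IN(I_w)=\langle z_{11},z_{12}z_{23}z_{31}\rangle$.
\end{example}

\section{Dependence on the field}

Theorem~\ref{t:cycle} lets the lines be read in any sequence, but fixes the direction within each line. Without that restriction, no such rule exists even for the ideal $I_4$ of all $4\times4$ minors.

\begin{theorem}\label{t:field}
For each prime $p$ there are $m$, $n$, a set $P$ of cells, and a lexicographic order reading the $m\times n$ matrix one row at a time, such that $L_P$ lies in the zero set of $\IN(I_4)$ if and only if $\kk$ has characteristic~$p$.
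\end{theorem}

\begin{proof}
Index the columns by the points of the projective plane over $\mathbb F_p$. Its matroid is representable over $\kk$ exactly when $\kk$ has characteristic $p$ \cite[Chapter~6]{Ox}. Take one row for each collinear triple $C$, followed by three rows for each noncollinear triple $B$. Variables in earlier rows are larger.

In a row for $B$, make the variables in columns $B$ the three smallest, and put their cells in $P$. In the row for $C$, choose a point $d$ off the line of $C$. Make the variables in columns $C$ the three smallest and the one in column $d$ the next smallest. Put only the cell in column $d$ into~$P$.

Give the $s$th smallest variable weight $\gamma^s$. For all large integers $\gamma$, these weights $\omega_{ij}$ induce the lexicographic initial ideal of $I_4$. Its zero set is the limit as $t\to0$ of the matrices $(t^{\omega_{ij}}M_{ij})$ with $M$ of rank at most $3$. Each point of the limit is reached along a curve. So the limit contains $L_P$ if and only if there is a matrix $M$ of rank at most $3$, over a valued extension of $\kk(t)$, such that
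\begin{equation}\label{eq:tight}
\deg M_{ij}\le\omega_{ij},\quad\text{with equality exactly when }(i,j)\in P.
\end{equation}
Here $\deg$ is minus the valuation, with $\deg t=-1$.

Suppose the matroid is represented by a matrix with row space $F\subseteq\kk^n$. For a row $i$ belonging to $B$, take $\sum_{b\in B}t^{-\omega_{ib}}f_b$, where the $f_b\in F$ restrict to the standard basis on $B$. For the row $i$ belonging to $C$, take $t^{-\omega_{id}}f$, where $f\in F$ vanishes on $C$ but not at $d$. These rows satisfy~\eqref{eq:tight}.

Conversely, let $M$ satisfy \eqref{eq:tight}, and let $W$ be the largest weight in the rows for noncollinear triples. In the three rows for $B$, the minor on columns $B$ has a unique term of top degree, and that degree is positive. All maximal minors in these rows have degree at most $3W$. Thus $M$ has rank $3$. Scale the Pl\"ucker coordinates $q_A$ of its row space so that their largest degree is $0$. Then $\deg q_B\ge-3W$ for every $B$. The row $x$ for $C$ satisfies
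$$q_Cx_d=\sum_{c\in C}\pm q_{(C\smallsetminus c)\cup d}\,x_c,$$
so $\deg q_C\le-(\gamma-1)W$.

If the matroid is not representable, the Nullstellensatz puts some power $(\prod_Bq_B)^e$ in the ideal generated by the $q_C$ in the Pl\"ucker ring over $\kk$. The exponent $e$ is independent of $\gamma$. Comparing degrees gives $\gamma-1\le3e\binom n3$, which fails for large~$\gamma$.
\end{proof}

\part{Applications of the Gr\"obner geometry theorems}\label{part:app}

\section{Distance from the antidiagonal}

\begin{cor}
A term $\prod_iz_{i,\pi(i)}$ of the $s\times s$ determinant is initial for some good order if and only if $\pi(i)\ge s-i$ for all $i$. There are $2^{s-1}$ such terms.
\end{cor}

\begin{proof}
If $\pi(i)<s-i$, then at least $(s-i)-(\pi(i)-1)\ge2$ factors lie strictly southeast of $z_{i,\pi(i)}$. Such a term is not initial for a nearly antidiagonal order. Choosing $\pi(1),\pi(2),\dots$ in turn shows that $2^{s-1}$ permutations remain. Each of the $2^{s-1}$ compositions of $s$ gives a block order using only rows. By \eqref{eq:laplace} these select distinct terms, and by Theorem~\ref{t:gb} they are good.
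\end{proof}

The next class of orders is not contained in the peelable class.

\begin{cor}
Suppose an order on the infinite matrix is antidiagonal with respect to some total orderings of the rows and of the columns. It is good if and only if, after possibly reversing both orderings, one is the usual ordering, and the other arises by cutting $1,2,3,\dots$ into finite intervals and moving the last element of each interval to its front.
\end{cor}

\begin{proof}
The orders described are block orders. Conversely, let the order be good, hence nearly antidiagonal. The column ordering is monotone on some three columns. After reversing both orderings if necessary, it is increasing there. The minors in these columns show that each row is preceded by at most one row of larger index.

If row $1$ is preceded by row $k$, this forces the ordering to begin $k,1,\dots,k-1$. Otherwise it begins with $1$. By induction the row ordering has the stated form. It is therefore increasing on some three rows, so the column ordering has the stated form too.

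If neither is the usual ordering, there are rows $a<b<c$ ordered as $b,a,c$ and columns $d<e<f$ ordered as $e,d,f$. The initial term of their minor contains $z_{ad}$, a contradiction.
\end{proof}

\begin{example}
Peelability cannot simply be dropped from Theorem~\ref{t:gb}. On the $3\times3$ matrix, refine the weight that is $1$ on $z_{13},z_{22},z_{31}$ and $0$ elsewhere. The order is nearly antidiagonal. The ideal of $2\times2$ minors contains $z_{12}z_{21}z_{33}-z_{11}z_{23}z_{32}$, and neither term is divisible by the initial term of a $2\times2$ minor. So the order is not good.
\end{example}

\section{Positive formulae for Schubert polynomials}

The multidegree of $X_w$ is the double Schubert polynomial. Multidegrees are preserved by degeneration and additive on components \cite[Theorems~A and~1.7.1]{KM}. Theorem~\ref{t:cycle} therefore gives the following.

\begin{cor}
For $w\in S_n$ and any sequence $\lambda$ of rows and columns that exhausts the grid,
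$$\mathfrak S_w(\mathbf x,\mathbf y)=\sum_{\lambda\text{-chains}}\ \prod_{(i,j)\notin P}(x_i-y_j),$$
where $P$ is the support of the chain.\qed
\end{cor}

As one special case, all diagonal orders give the same cycle. Klein and Weigandt \cite{KW} computed it by bumpless pipe dreams for some diagonal orders, so their answer holds for all of them, as predicted in \cite[Conjecture~1.2]{HPW}.

\part{Induction on lines}\label{part:proof}

\section{Overview}

The initial terms of the defining minors generate a squarefree ideal $J\subseteq\IN(I_w)$. To prove equality, it suffices to show that the zero set of $J$ lies in $\IN X_w$, since then $\IN(I_w)\subseteq\sqrt J=J$. So the task is to construct faces. Sections~\ref{sec:flag} and~\ref{sec:row} show how to extend a face across a dominant row. Section~\ref{sec:block} shows that for block orders this produces all the required faces.

\section{Degenerating a bundle on the flag variety}\label{sec:flag}

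Let $\FL$ be the variety of complete flags $F$ in $V=\kk^N$. A permutation matrix gives the flag spanned by its initial rows. Let $\Omega_w$ be the closure of the orbit of $w$ under upper triangular matrices; it has codimension $\ell(w)$. Let $\Omega^u$ be the closure of the orbit of $u$ under the lower unitriangular group $U$; it has dimension $\ell(u)$. The scheme $R_w^u=\Omega_w\cap\Omega^u$ is empty unless $w\le u$ in Bruhat order, meaning $r_w\ge r_u$. In that case it is reduced and irreducible of dimension $\ell(u)-\ell(w)$ \cite{BL}.

Fix $w\in S_N$ and $k\in[N]$. For $u\ge w$, the union of the spaces $F_k$ over $F\in R_w^u$ is closed, irreducible, and stable under the diagonal torus. It is therefore a coordinate subspace $L_{S(u)}$. Call $u$ \textbf{descending} if $u(k)>u(i)$ for all $i>k$. Let $\bar u$ be the matrix $u$ with row $k$ deleted.

Consider integer weights $\omega$ satisfying
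\begin{equation}\label{eq:weights}
\omega_{kj}=0\ \text{ for all }j,\qquad\omega_{i1}>\dots>\omega_{iN}\ \text{ for }i\ne k,
\end{equation}
and let $\omega'$ omit row $k$. Write $t^\omega M=(t^{\omega_{ij}}M_{ij})$, and write $\lim_\omega X$ for the flat limit of $t^\omega X$ at $t=0$. Its ideal is generated by the highest weight forms of the elements of the ideal of~$X$.

\begin{prop}\label{p:flag}
There is a set $\mathcal U$ of descending permutations $u\ge w$ such that, for every $\omega$ as in \eqref{eq:weights},
$$[\lim\nolimits_\omega X_w]=\sum_{u\in\mathcal U}[L_{S(u)}]\times[\lim\nolimits_{\omega'}X_{\bar u}].$$
Moreover, $L_{S(u)}\times\lim_{\omega'}X_{\bar u}\subseteq\lim_\omega X_w$ as sets, for every descending $u\ge w$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the space of matrices $M$ with rows $M_i\in V$ for $i\ne k$. Let $Y\subseteq\FL\times\mathcal M$ be the vector bundle defined by $M_i\in F_i$, and $Y_w$ its restriction to $\Omega_w$. Let $\YY\subseteq\FL\times\mathcal M\times\Af^1$ be the closure of
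$$\{(F,t^{\omega'}M,t)\mid(F,M)\in Y,\ t\ne0\}.$$

\emph{Step 1: the special fiber of $\YY$.}
Let $g\in U$ act on $\FL$ as usual, fix $t$, and act on row $i$ of $\mathcal M$ by the matrix with $(a,b)$ entry $g_{ab}\,t^{\omega_{ib}-\omega_{ia}}$. By \eqref{eq:weights} this matrix is polynomial in $t$ and is the identity at $t=0$. The action preserves $\YY$. So each component of the fiber $\YY_0$ is stable under $U$ acting on $\FL$ alone. Since $U$ has finitely many orbits on $\FL$, each component is the product of some $\Omega^u$ with a subvariety of $\mathcal M$. Thus
$$[\YY_0]=\sum_u[\Omega^u]\times C_u$$
for effective cycles $C_u$ on $\mathcal M$.

\emph{Step 2: restriction to $\Omega_w$.}
Let $\YY_w\subseteq\YY$ be the scheme-theoretic preimage of $\Omega_w$. The action map $\Omega_w\times U\to\FL$ is flat. Indeed, it is the restriction to an open set of the equivariant map $\Omega_w\times^{B}GL_N\to\FL$, where $B$ is the upper triangular group, and $\FL$ is homogeneous.

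The action in Step~1 identifies the pullback of $\YY$ along this map with $\YY_w\times U$, by an isomorphism over $\Af^1$ that is the identity at $t=0$. Hence $\YY_w$ is flat over $\Af^1$. It is thus the closure of its part over $t\ne0$, and so is a variety. The pullback of $\Omega^u$ is $R_w^u\times U$. Flat pullback of cycles now gives
\begin{equation}\label{eq:fiber}
[(\YY_w)_0]=\sum_{u\ge w}[R_w^u]\times C_u.
\end{equation}
This holds for every $w$, with the same cycles $C_u$.

\emph{Step 3: the cycles $C_u$.}
Proper pushforward commutes with taking the divisor of $t$ \cite[Proposition~1.4]{F98}. Apply \eqref{eq:fiber} with $u$ in place of $w$, and push forward to $\mathcal M$. Only the term $[R_u^u]\times C_u$ survives. So $C_u$ is the limit of the pushforward of $[Y_u]$.

A matrix $M\in\mathcal M$ of full rank determines a flag $F'$. The pair $(F,M)$ lies in $Y_u$ exactly when $F\in\Omega_u$, $F_i=F_i'$ for $i<k$, and $F'_{i-1}\subset F_i$ for $i>k$. Such an $F'$ is obtained from $F$ by replacing $F_k,F_{k+1},\dots,F_{N-1}$ in turn. The pairs $(F,F')$ thus form the Bott--Samelson tower over $\Omega_u$ for the word $s_k\cdots s_{N-1}$.

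The projection of this tower to $F'$ is birational onto $\Omega_{us_k\cdots s_{N-1}}$ if each letter lowers the length, and lowers dimension otherwise \cite[\S\S2.1--2.2]{BK}. Each letter lowers the length exactly when $u$ is descending. Hence $C_u=[\lim_{\omega'}X_{\bar u}]$ for descending $u$, and $C_u=0$ otherwise.

\emph{Step 4: restoring row $k$.}
Pull back to $\YY_w$ the vector bundle with fiber $F_k$. Its total space maps properly to $V\times\mathcal M\times\Af^1$. The image is the family with fibers $t^\omega X_w$, and the map is birational onto it because an invertible matrix determines its flag. Let $E_u$ be the total space of $F_k$ over $R_w^u$, with projection $q:E_u\to L_{S(u)}$. By \eqref{eq:fiber},
$$[\lim\nolimits_\omega X_w]=\sum_{u\ge w}q_*[E_u]\times C_u.$$
The image of $E_u\times\operatorname{supp}C_u$ lies in the limit even when $q_*[E_u]=0$. This proves the last assertion.

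Finally $q_*[E_u]=d\,[L_{S(u)}]$, where $d$ is the top self-intersection of the hyperplane class on the projectivization of $E_u$. This is the degree on $R_w^u$ of the Segre class $h_e(x_1,\dots,x_k)$ of $F_k$, where $e=\ell(u)-\ell(w)$ and $h_e$ is the complete symmetric polynomial. So $d$ is the coefficient of $\mathfrak S_u$ in $h_e(x_1,\dots,x_k)\mathfrak S_w$. By Pieri's rule \cite{So}, it is $0$ or $1$. Let $\mathcal U$ consist of the descending $u$ with $d=1$.
\end{proof}

\section{Expansion along a dominant row}\label{sec:row}

To translate Proposition~\ref{p:flag} into rank conditions, we need a test for membership in $S(u)$.

\begin{lemma}\label{l:support}
Let $w\le u$ in $S_N$. If $r_u(i,j-1)<r_w(i,j)$ whenever $k\le i<w^{-1}(j)$, then $j\in S(u)$.
\end{lemma}

\begin{proof}
It suffices to find $y$ with $w\le y\le u$ and $y^{-1}(j)\le k$, since the flag of $y$ lies in $R_w^u$. Use induction on $b=w^{-1}(j)$. If $b\le k$, take $y=w$.

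Otherwise the function $d=r_w-r_u\ge0$ is positive at $(b-1,j-1)$, because $r_w(b-1,j-1)=r_w(b-1,j)$. Choose a maximal rectangle $[a,b-1]\times[c,j-1]$ on which $d>0$. By maximality, $d(a-1,c')=0=d(a',c-1)$ for some $(a',c')$ in the rectangle. The number of $1$'s of $w$ in $[a,a']\times[c,c']$ then exceeds that of $u$ by $d(a',c')+d(a-1,c-1)>0$. So $w$ has a $1$ at some $(a'',c'')$ in the rectangle.

Exchange rows $a''$ and $b$ of $w$ to get $w'$. This lowers $r_w$ by $1$ on $[a'',b-1]\times[c'',j-1]$ and changes it nowhere else. Hence $w<w'\le u$. The hypothesis holds for $w'$, since column $j$ of the rank function is unchanged. As $w'^{-1}(j)=a''<b$, induction applies.
\end{proof}

\begin{prop}\label{p:row}
Let $w$ be an $m\times n$ partial permutation, and let row $k$ be dominant.
\begin{enumerate}
\item $[\IN X_w]=\sum[L_S]\times[\IN X_v]$, summed over the steps along row $k$.
\item If $(S,v)$ is admissible and $P'$ is a face for $v$, then $S\cup P'$ is a face for~$w$.
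\end{enumerate}
\end{prop}

\begin{proof}
Choose integer weights $\omega$ that induce the given initial ideals of $I_w$, of all the $I_v$, and of each $2\times2$ minor \cite[Proposition~1.11]{St}. These ideals are homogeneous in each column, so we may subtract $\omega_{kj}$ from column $j$. Dominance then says that the weights strictly decrease along every row other than $k$. Put $N=m+n$, extend $\omega$ so that \eqref{eq:weights} holds, and apply Proposition~\ref{p:flag} to~$\tilde w$.

Apply it also to the special weights $\omega^0$ with $\omega^0_{ij}=-j$ for $i\ne k$. These act on $\mathcal M$ by scaling columns, so they fix each $X_{\bar u}$. The components of $\lim_{\omega^0}X_{\tilde w}$ are therefore the varieties $L_{S(u)}\times X_{\bar u}$ for $u\in\mathcal U$. They are distinct, because $\bar u$ determines $u$.

This limit is the product of $\Lambda=\lim_{\omega^0}X_w$ with the affine space of the added entries. Each component is thus the product of that space with some $L_S\times X_v$. Discarding the added entries, Proposition~\ref{p:flag} for $\omega$ becomes
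\begin{equation}\label{eq:comp}
[\IN X_w]=\sum[L_S]\times[\IN X_v],
\end{equation}
with one term for each component $L_S\times X_v$ of $\Lambda$.

\emph{Each component of $\Lambda$ gives an admissible pair.} The defining minors that avoid row $k$ vanish on $\Lambda$. This gives the first two conditions of Definition~\ref{d:step}. A defining minor that uses row $k$ and has last column $j$ has highest $\omega^0$-weight form $\pm z_{kj}$ times the complementary minor. For $j\in S$, this gives the third condition.

\emph{If $(S,v)$ is admissible, then $L_S\times X_v\subseteq\Lambda$.} Insert the value $N$ at position $k$ of $\tilde v\in S_{N-1}$ to obtain a descending $u\in S_N$. The first two conditions say that $r_u\le r_w$ on the $m\times n$ grid. So $u\in X_{\tilde w}$, that is, $u\ge\tilde w$. For $j\in S$, the third condition gives $r_u(i,j-1)<r_{\tilde w}(i,j)$ when $k\le i\le m$. When $m<i<\tilde w^{-1}(j)$, the fact that $\tilde w$ increases after position $m$ gives
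$$r_{\tilde w}(i,j)=r_{\tilde w}(m,j)+i-m>r_u(m,j-1)+i-m\ge r_u(i,j-1).$$
So $S\subseteq S(u)$ by Lemma~\ref{l:support}. The last assertion of Proposition~\ref{p:flag} gives the containment.

Since $\Lambda$ has pure codimension $\ell(w)$, its components correspond exactly to the steps, and \eqref{eq:comp} proves~(1). For (2), the variety $L_S\times X_v$ lies in some component $L_{S'}\times X_{v'}$. Then $S\subseteq S'$ and $\IN X_v\subseteq\IN X_{v'}$, so (2) follows from~\eqref{eq:comp}.
\end{proof}

\section{Extending faces across a block}\label{sec:block}

A \textbf{profile} is a function $g:\{0,\dots,n\}\to\mathbb Z$ whose differences $g(j)-g(j-1)$ are $0$ or $1$. It \textbf{jumps} at $j$ if this difference is $1$. A sequence of profiles is \textbf{nested} if each jump of one term is a jump of the next. Write $r_w(i)$ for the profile $r_w(i,\cdot)$. A sequence of profiles $g_0,\dots,g_m$ is the rank function of a partial permutation exactly when
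\begin{equation}\label{eq:rank}
\text{it is nested,}\quad g_0=0,\quad g_i(0)=0,\quad\text{and}\quad g_i(n)\le g_{i-1}(n)+1.
\end{equation}

For $S\subseteq[n]$ define
\begin{align*}
S\up g(j)&=\max\big(\{g(j)\}\cup\{g(c-1)+1\mid c\in S,\ c\le j\}\big),\\
S\dn f(j)&=\min\big(\{f(j)\}\cup\{f(c)-1\mid c\in S,\ c>j\}\big).
\end{align*}
These are rank-function forms of the Demazure product and its adjoint. For profiles $f$ and $g$,
\begin{equation}\label{eq:adj}
S\up g\le f\iff g\le S\dn f,
\end{equation}
because both sides say that $g\le f$ and $g(c-1)<f(c)$ for all $c\in S$. In particular, the last two conditions in Definition~\ref{d:step} say that $S\up r_v(i-1)\le r_w(i)$ for $i\ge k$.

\begin{lemma}\label{l:nested}
The operators $S\up$ and $S\dn$ take nested sequences of profiles to nested sequences of profiles.
\end{lemma}

\begin{proof}
Put $\delta_j=g_i(j)-g_i(j-1)$ and $\varepsilon_j=S\up g_i(j)-g_i(j)$, viewed as functions of $i$. Let $\Delta_j=S\up g_i(j)-S\up g_i(j-1)$. Then $\varepsilon_0=0$, and the definition gives
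$$(\varepsilon_j,\Delta_j)=\begin{cases}(1-\delta_j,\ 1-\varepsilon_{j-1})&\text{if }j\in S,\\ \big(\varepsilon_{j-1}(1-\delta_j),\ \delta_j(1-\varepsilon_{j-1})\big)&\text{if }j\notin S.\end{cases}$$
Each $\delta_j$ is $\{0,1\}$-valued and nondecreasing in $i$. By induction on $j$, each $\varepsilon_j$ is $\{0,1\}$-valued and nonincreasing, and each $\Delta_j$ is $\{0,1\}$-valued and nondecreasing. This proves the claim for $S\up$. The substitutions $g(j)\mapsto-g(n-j)$ and $S\mapsto n+1-S$ exchange the two operators.
\end{proof}

For a set $P$ of cells, let $\rho_P(i,j)$ be the largest size of a minor in the northwest $i\times j$ submatrix whose initial term uses only cells of $P$. Each $\rho_P(i)=\rho_P(i,\cdot)$ is a profile. The initial terms of the defining minors of $w$ all vanish on $L_P$ exactly when $\rho_P\le r_w$. By the Overview, an order is good if and only if
\begin{equation}\label{eq:good}
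\rho_P\le r_w\quad\text{implies that $P$ is a face for $w$.}
\end{equation}

\begin{prop}\label{p:block}
Suppose rows $k,1,\dots,k-1$ can be deleted in this sequence, each dominant at its turn, leaving a good order. Then the original order is good.
\end{prop}

\begin{proof}
Let $\rho_P\le r_w$. Write $S_a$ for row $a$ of $P$, and $Q$ for the part of $P$ below row $k$. Put $T=S_1\up\cdots S_{k-1}\up$. By \eqref{eq:laplace},
\begin{equation}\label{eq:rho}
\rho_P(i)=S_1\up\cdots S_i\up0\quad(i<k),\qquad\rho_P(k+i)=S_k\up T\rho_Q(i)\quad(i\ge0).
\end{equation}

We first find a partial permutation for the lower rows. For $0\le i\le m-k$, set
$$f_i=S_{k-1}\dn\cdots S_1\dn S_k\dn\,r_w(k+i),\qquad g_i=\min(f_i,i).$$
The $f_i$ are nested by Lemma~\ref{l:nested}. By \eqref{eq:adj} and \eqref{eq:rho}, we have $0\le\rho_Q(i)\le f_i\le r_w(k+i)$. Hence $f_i(0)=0$. Also $f_i(n)=r_w(k+i,n)$, so nestedness gives $f_i\le f_{i+1}\le f_i+1$.

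The profile $g_i$ jumps at $j$ exactly when $f_i$ does and $f_i(j)\le i$. Both conditions persist as $i$ grows, so the $g_i$ are nested. They satisfy the rest of \eqref{eq:rank} as well, so $g_i=r_v(i)$ for a partial permutation $v$. Since $\rho_Q(i)\le i$, we have $\rho_Q\le r_v$. The order on the lower rows is good, so $Q$ is a face for~$v$.

Now restore rows $k-1,\dots,1$. Put $v_k=v$, and define $v_a$ for $a=k-1,\dots,1$ by
$$r_{v_a}(0)=0,\qquad r_{v_a}(i)=S_a\up r_{v_{a+1}}(i-1)\quad(i\ge1).$$
These profiles are nested by Lemma~\ref{l:nested}, and they vanish at $0$. The last condition of \eqref{eq:rank} holds because $S_a\up$ is monotone, commutes with adding constants, and satisfies $S_a\up0\le1$. So $v_a$ exists. By construction, $(S_a,v_{a+1})$ is admissible for $v_a$ along its first row, which is dominant. Repeated use of Proposition~\ref{p:row}(2) shows that $P$ with row $k$ deleted is a face for~$v_1$.

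It remains to restore row $k$. For $i<k$,
$$r_{v_1}(i)=S_1\up\cdots S_i\up0=\rho_P(i)\le r_w(i).$$
For $i\ge0$, the inequality $g_i\le f_i$ and \eqref{eq:adj} give
$$S_k\up r_{v_1}(k+i-1)=S_k\up Tg_i\le r_w(k+i).$$
So $(S_k,v_1)$ is admissible for $w$ along row $k$. By Proposition~\ref{p:row}(2), $P$ is a face for $w$, which proves~\eqref{eq:good}.
\end{proof}

\section{Proof of Theorems~\ref{t:gb} and~\ref{t:cycle}}

Everything above applies to columns by transposition. Theorem~\ref{t:cycle} follows from Proposition~\ref{p:row}(1) by induction on the number of lines. In the same way, Proposition~\ref{p:block} shows that block orders are good.

Next suppose an order is not nearly antidiagonal. Then some minor $\Delta$, in rows $a<b<c$ and columns $d<e<f$, has $z_{ad}$ in its initial term. Let $w$ have $1$'s only at $(1,d+1)$ and $(a+1,1)$. Among $\Delta$ and its subminors, the only defining minors of $w$ are $z_{ad}$ and $\Delta$. Setting $z_{ad}=0$ in $\Delta$ gives a nonzero element of $I_w$. Its initial term is divisible by neither $z_{ad}$ nor $\IN(\Delta)$, and hence by the initial term of no defining minor. So the order is not good. This completes Theorem~\ref{t:gb}(1).

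\begin{lemma}\label{l:structure}
A peelable, nearly antidiagonal order on the $m\times n$ matrix restricts to a block order on the northwest $(m-1)\times(n-1)$ submatrix.
\end{lemma}

\begin{proof}
Use induction on $m+n$; the claim is trivial if $m=1$ or $n=1$. After transposing if necessary, some row $k$ is dominant. Take rows $a<k$ and $b>a$ with $b\ne k$, and columns $d<e<n$. The minor in rows $\{a,b,k\}$ and columns $\{d,e,n\}$ has northwest entry $z_{ad}$. By \eqref{eq:laplace}, its initial term is $z_{kn}\cdot\IN(z_{ad}z_{be}-z_{ae}z_{bd})$. So the second factor must be $z_{ae}z_{bd}$.

Thus, within the first $n-1$ columns, rows $k,1,\dots,k-1$ are successively dominant. If $k=m$, the northwest submatrix has an antidiagonal order. If $k<m$, apply induction to the submatrix formed by rows $k+1,\dots,m$ and all $n$ columns.
\end{proof}

For $w\in S_n$, all defining minors lie in the northwest $(n-1)\times(n-1)$ submatrix. Lemma~\ref{l:structure} and Theorem~\ref{t:gb}(1) therefore give the Gr\"obner basis in Theorem~\ref{t:gb}(2), and the initial ideal is squarefree. By Conca and Varbaro \cite{CV}, passing from a homogeneous ideal to a squarefree initial ideal preserves depth. Since $I_w$ is Cohen--Macaulay, so is $\IN(I_w)$.

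Finally, Theorem~\ref{t:gb}(3) follows from Theorem~\ref{t:gb}(1) and Lemma~\ref{l:structure}, applied to every finite northwest submatrix.\qed

\end{document}
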